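\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in, bottom=1.6in, left=1.3in, right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\im}{\operatorname{Im}}

\title{Real periods and integral points on Hilbert moduli schemes}
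\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the bounds of von K\"anel and Kret for the height and the number of integral points on Hilbert moduli schemes, with smaller exponents. The proof combines modularity with the action of complex conjugation on period lattices. It uses no isogeny estimate from transcendence theory and no previously known case of the effective Shafarevich conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of von K\"anel--Kret~\cite{vKK19}. Throughout, $\OL$ is the ring of integers of a totally real field $L$ with $[L:\QQ]=g$.

\paragraph{Hilbert moduli schemes.} A Hilbert moduli stack $\mathcal M$ classifies suitably polarized abelian schemes of relative dimension $g$ on which $\OL$ acts. A presheaf $\mathcal P$ on $\mathcal M$ specifies a kind of level structure, and a Hilbert moduli scheme of $\mathcal P$ is a fine moduli scheme for objects with such a structure. Examples include integral models of Hilbert modular varieties of principal level $n\geq 3$. Section~\ref{sec:statement} contains the definitions.

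\subsection{Results}

For a finite set $S$ of primes put $N_S=\prod_{p\in S}p$ and $\ZZ_S=\ZZ[1/N_S]$. The height $h_\phi$ of a point of a Hilbert moduli scheme is the stable Faltings height $h_F$ of the corresponding abelian variety, and $|\mathcal P|_\CC$ is the supremum of $|\mathcal P(x)|$ over $x\in\mathcal M(\CC)$.

\vspace{0.3cm}
\noindent{\bf Theorem A} (von K\"anel--Kret){\bf .}
\emph{Let $\nu\geq 1$ be an integer, and let $Y$ be a variety over $\ZZ$ such that $Y_{\ZZ[1/\nu]}$ is a Hilbert moduli scheme of $\mathcal P$. Then
\begin{itemize}
\item[(i)] $h_\phi(P)\leq (3g)^{144g}(\nu N_S)^{24}$ for all $P\in Y(\ZZ_S)$, and
\item[(ii)] $|Y(\ZZ_S)|\leq |\Pic(\OL)|\,|\mathcal P|_\CC\,(2\nu N_S)^{(8g)^8}$.
\end{itemize}}
\vspace{0.1cm}

\noindent Our Theorem~\ref{thm:main} contains this statement and its more general form \cite[Thm 4.1]{vKK19}. It also lowers the exponents of $\nu N_S$ from $24$ and $(8g)^8$ to $6$ and $110g$.

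\paragraph{Earlier work.} The case $g=1$ is due to von K\"anel~\cite{vK14}. In general, the proof in \cite{vKK19} starts from three theorems of von K\"anel~\cite{vK21} on abelian varieties of $\GL_2$-type, which bound their height, their number and the degrees of isogenies between them. These rest on modularity, on Javanpeykar's Arakelov bounds for Belyi curves~\cite{Jav14}, and on explicit forms of the Masser--W\"ustholz isogeny theorem~\cite{MW93}. Part (i) is immediate from the first of them. For (ii) one must also count the $\OL$-actions on a given abelian variety, and this long analysis of non-maximal orders is the core of \cite{vKK19}. The sequel \cite{vKK23} extends the same method to coarse moduli schemes. Using Galois representations, Alp\"oge~\cite{Alp21} bounded the number of integral points on Hilbert modular varieties over any number field; his bound is effective but is not made explicit.

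\subsection{Idea of proofs}

By an \emph{$\OL$-variety} we mean an abelian variety $A$ over $\QQ$ of dimension $g$ together with a ring morphism $\OL\to\End(A)$. We never forget the action of $\OL$, so we never have to count the ways of restoring it, and no non-maximal order has to be studied. Theorem~A follows in a few lines from the next result. For $U\subseteq\spec(\ZZ)$ nonempty open, let $N_U$ be the product of the primes outside $U$ and put
$$c_U=(8g)^{4g}N_U^2.$$

\vspace{0.1cm}
\noindent{\bf Theorem B.}
\emph{The $\OL$-varieties $A$ with good reduction over $U$ satisfy $h_F(A)\leq 3c_U^3$, and they fall into at most $|\Pic(\OL)|\,c_U^{54g}$ isomorphism classes.}
\vspace{0.3cm}

\noindent The proof has two steps. The first controls an isogeny class in terms of the height of one member. The period lattice of an $\OL$-variety has rank two over $\OL$, and up to index $2^g$ it is the sum of its real part and its imaginary part, each of rank one. After multiplying by a fractional ideal, which accounts for the factor $|\Pic(\OL)|$, we may keep the real part fixed. The degree of an isogeny is then essentially the change in the ratio of the covolumes of the two parts. By Masser's matrix lemma this ratio is at most polynomial in the height, while an isogeny changes the height by at most half the logarithm of its degree. These two inequalities bound both the height and the degree.

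The second step supplies a member of small height in each class. By modularity the class contains an explicit quotient of $\OL\otimes J_0(N)$. Its periods are those of a newform, and Cramer's rule for Hecke operators bounds their covolume from below.

Both steps have antecedents for elliptic curves. A real place was used to bound elliptic isogenies by Chudnovsky--Chudnovsky~\cite{CC85}, and Gaudron--R\'emond~\cite[Thm 1.4]{GR14} showed that the matrix lemma suffices in that situation. The second step extends Frey's method~\cite{Fre89}, which Murty--Pasten~\cite{MP13} and von K\"anel~\cite{vK14} made explicit through the relation between modular degrees and congruences~\cite{Zag85}. Heights of quotients of $J_0(N)$ were also related to congruences by Ullmo~\cite{Ull00}.

Apart from standard facts on heights and modular curves, we quote the modularity theorem, Zarhin's trick, the matrix lemma and a local bound for conductors. The argument uses that $L$ is totally real and that the ground field is $\QQ$. It does not reprove the results of \cite{vK21} or \cite[Thm 10.1]{vKK19} for other fields $L$.

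\subsection{Organization of the paper}

\paragraph{Outline of the paper.} Section~\ref{sec:prelim} lists the facts on abelian varieties that we need, and Section~\ref{sec:statement} states the main result. The first step above occupies Sections~\ref{sec:periods} and~\ref{sec:isogeny}, and the second Section~\ref{sec:modular}. The theorems are deduced in Section~\ref{sec:proofs}.

\paragraph{Conventions and notation.} A variety over $\ZZ$ is a separated scheme of finite type. Morphisms and polarizations of abelian varieties over $\QQ$ are always defined over $\QQ$. We write $\Hom^0=\Hom\otimes\,\QQ$ and $\End^0=\End\otimes\,\QQ$, and $\mathrm N\mathfrak a$ is the norm of a fractional ideal. The letter $\sigma$ runs over the embeddings $L\to\RR$, which identify $\OL\otimes\RR$ with $\RR^g$ and $\OL\otimes\CC$ with $\CC^g$.

\section{Abelian varieties and heights}\label{sec:prelim}

Here we collect known results. Let $A$ be an abelian variety over $\QQ$ of dimension $n\geq 1$, with dual $A^\vee$ and period lattice $\Lambda_A\subset\Lie(A)\otimes\CC$.

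\paragraph{Faltings height.} We normalize the stable height $h_F$ as in \cite{Fal83,vKK19}. It is additive on products. By \cite[Lem 5]{Fal83} and \cite[Cor 2.1.3 and 2.1.4]{Ray85},
\begin{equation}\label{eq:isogheight}
h_F(A^\vee)=h_F(A)\quad\textnormal{and}\quad |h_F(A)-h_F(B)|\leq\tfrac12\log\deg\psi
\end{equation}
for each isogeny $\psi:A\to B$. Let $\mathfrak g\subset\Lie(A)$ be the Lie algebra of the N\'eron model of $A$ over $\ZZ$. The stable height is at most the Faltings height over $\QQ$, which means that
\begin{equation}\label{eq:volume}
h_F(A)\leq-\frac12\log\frac{\covol(\Lambda_A)}{\covol(\mathfrak g\oplus i\mathfrak g)}.
\end{equation}

\paragraph{Principal polarizations.} Zarhin's trick~\cite{Zar85} says that $(A\times A^\vee)^4$ has a principal polarization. If $A$ itself has a principal polarization, with Hermitian Riemann form $R$, then the matrix lemma states that every nonzero $\lambda\in\Lambda_A$ satisfies
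\begin{equation}\label{eq:matrix}
R(\lambda,\lambda)^{-1}\leq \tfrac{12}{\pi}\bigl(h_F(A)+\tfrac n2\log(4\pi^2)\bigr)\leq 4\bigl(h_F(A)+2n\bigr).
\end{equation}
This is Autissier's version \cite[Cor 1.4]{Aut13} with $\varepsilon=1/2$. He derives it from Bost's lower bound for $h_F$ by a direct estimate of a theta function, without transcendence.

\paragraph{$\OL$-varieties.} The Lie algebra of an $\OL$-variety has dimension one over $L$, and morphisms are determined by their differentials. Hence a nonzero $\OL$-linear morphism of $\OL$-varieties is an isogeny; we call it an $\OL$-isogeny. For the same reason the $\OL$-linear endomorphisms of an $\OL$-variety $A$ form an order of $L$ containing $\OL$, so
\begin{equation}\label{eq:end}
\End_\OL(A)=\OL.
\end{equation}

\section{Statement of main result}\label{sec:statement}

We first recall the definitions of \cite[\S3]{vKK19}. Fix a fractional ideal $I$ of $\OL$ and an orientation of each line $I\otimes_\sigma\RR$. An object of the Hilbert moduli stack $\mathcal M$ is a triple $(A,\iota,\varphi)$. Here $A$ is an abelian scheme of relative dimension $g$, and $\iota:\OL\to\End(A)$ is a ring morphism. The $I$-polarization $\varphi$ is an $\OL$-linear map from $I$ to the symmetric $\OL$-linear morphisms $A\to A^\vee$, which takes totally positive elements to polarizations and induces an isomorphism $I\otimes_\OL A\to A^\vee$. Isomorphisms of triples are the $\OL$-linear isomorphisms $u$ with $\varphi(\lambda)=u^\vee\varphi'(\lambda)u$ for all $\lambda\in I$.

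A scheme is a Hilbert moduli scheme of a presheaf $\mathcal P$ on $\mathcal M$ if it carries an object $y$ of $\mathcal M$ with $\mathcal P\cong\Hom_{\mathcal M}(-,y)$. We put $|\mathcal P|_U=\sup_{x\in\mathcal M(U)}|\mathcal P(x)|$. The height $h_\phi(P)$ of an integral point $P$ is $h_F$ of the abelian variety over $\QQ$ obtained by pulling back $y$ to the generic point of $P$.

\begin{theorem}\label{thm:main}
Let $S,T\subseteq\spec(\ZZ)$ be nonempty open and put $U=S\cap T$. Let $Y$ be a variety over $\ZZ$ such that $Y_T$ is a Hilbert moduli scheme of $\mathcal P$. Then
\begin{itemize}
\item[(i)] $h_\phi(P)\leq 3c_U^3\leq(3g)^{25g}N_U^6$ for all $P\in Y(S)$, and
\item[(ii)] $|Y(S)|\leq|\Pic(\OL)|\,|\mathcal P|_U\,c_U^{55g}$, where $|\mathcal P|_U\leq|\mathcal P|_\CC$.
\end{itemize}
\end{theorem}

Since $8g\leq 8^g$, we have $c_U^{55g}\leq 2^{660g^3}N_U^{110g}\leq(2N_U)^{(8g)^8}$. Thus Theorem~\ref{thm:main} implies \cite[Thm 4.1]{vKK19}, where the bounds are $(3g)^{144g}N_U^{24}$ and $|\Pic(\OL)||\mathcal P|_U(2N_U)^{(8g)^8}$. Theorem~A follows on taking the open sets $\spec(\ZZ_S)$ and $\spec(\ZZ[1/\nu])$.

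\section{Real periods}\label{sec:periods}

This section compares the real and the imaginary periods of an arbitrary abelian variety $A$ over $\QQ$ of dimension $n\geq1$. Write $\Lie(A)\otimes\CC=W\oplus iW$ with $W=\Lie(A)\otimes\RR$, and let $p^+,p^-$ be the two projections. The lattice $\Lambda=\Lambda_A$ is stable under complex conjugation. So $\Lambda^+=\Lambda\cap W$ and $\Lambda^-=\Lambda\cap iW$ are lattices in $W$ and $iW$, and $p^\pm$ induces
\begin{equation}\label{eq:glue}
\Lambda/(\Lambda^+\oplus\Lambda^-)\cong p^\pm\Lambda/\Lambda^\pm\subseteq\tfrac12\Lambda^\pm/\Lambda^\pm.
\end{equation}
The order $k$ of this group is at most $2^n$. Choose a Haar measure on $W$, transport it to $iW$ by multiplication with $i$, and define
$$r(A)=\frac{\covol(\Lambda^+)}{\covol(\Lambda^-)},\qquad H(A)=h_F(A)+2n.$$
The ratio $r(A)$ is independent of the measure and multiplicative on products.

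\begin{proposition}\label{prop:ratio}
We have $H(A)>0$ and $r(A)^{\pm1}\leq\bigl(512\,nH(A)\bigr)^n$.
\end{proposition}

We shall use this through the following consequence, which we deduce first.

\begin{corollary}\label{cor:degree}
If an isogeny $\psi:A\to B$ maps $\Lambda_A^+$ onto $\Lambda_B^+$, and if $H(A),H(B)\leq H$, then $\deg\psi\leq(1024\,nH)^{2n}$.
\end{corollary}
\begin{proof}
Identify the Lie algebras through $\psi$. Then
$$\deg\psi\leq[\Lambda_B:\Lambda_A^+\oplus\Lambda_A^-]\leq 2^n[\Lambda_B^-:\Lambda_A^-]=2^n\,r(B)/r(A)\leq 2^n(512\,nH)^{2n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
1. We show that $r(A^\vee)=r(A)$. Choose a polarization of $A$, with Riemann form $R$. It identifies $\Lie(A^\vee)$ with $\Lie(A)$, and $\Lambda_{A^\vee}$ with $\Lambda_*=\{x;\ \im R(x,\Lambda)\subseteq\ZZ\}$. As the polarization is defined over $\RR$, the form $R$ is real on $W$ and on $iW$. We take covolumes for these Euclidean structures. The pairing $\im R$ vanishes on each of $W$ and $iW$, and it puts them in duality so that dual lattices have reciprocal covolumes. In this duality $\Lambda_*^\pm$ is dual to $p^\mp\Lambda$. Hence \eqref{eq:glue} gives
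\begin{equation}\label{eq:dual}
\covol(\Lambda_*^\pm)\covol(\Lambda^\mp)=k.
\end{equation}
Dividing one of these two equations by the other, we get $r(A^\vee)=r(A)$.

2. Suppose that the polarization is principal, and let $\rho$ be the length of a shortest nonzero period. Minkowski's theorem, applied to a cube, gives $\covol(\Lambda^\pm)\geq(\rho/\sqrt n)^n$. Now $\Lambda_*=\Lambda$, so \eqref{eq:dual} and \eqref{eq:matrix} show that $H(A)>0$ and
$$r(A)^{\pm1}=k\cdot\covol(\Lambda^\mp)^{-2}\leq(2n\rho^{-2})^n\leq\bigl(8nH(A)\bigr)^n.$$

3. In general we apply step 2 to $Z=(A\times A^\vee)^4$. It has dimension $8n$, and step 1 and \eqref{eq:isogheight} give $r(Z)=r(A)^8$ and $H(Z)=8H(A)$. Taking eighth roots finishes the proof.
\end{proof}

\section{Isogeny classes}\label{sec:isogeny}

We now bound the heights in an $\OL$-isogeny class, and the size of the class, in terms of the height of a single member $A_0$.

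\begin{proposition}\label{prop:class}
Let $A_0$ be an $\OL$-variety and let $b\geq\max\bigl(h_F(A_0),(8g)^4\bigr)$. Then the $\OL$-varieties $A$ which are $\OL$-isogenous to $A_0$ satisfy $h_F(A)\leq 3b$, and they fall into at most $|\Pic(\OL)|\,b^{17g}$ isomorphism classes.
\end{proposition}

We use the usual description of an isogeny class by lattices. Put $\Lambda_0=\Lambda_{A_0}$ and $V=\QQ\Lambda_0$. Call an $\OL$-lattice $\Lambda\subset V$ \emph{rational} if $\Lambda\otimes\ZZ_\ell$ is Galois stable in the rational Tate module $V\otimes\QQ_\ell$ of $A_0$ for every prime $\ell$. A rational lattice is the period lattice of an $\OL$-variety $A_\Lambda$, whose Lie algebra is identified with $\Lie(A_0)$ by an $\OL$-linear quasi-isogeny over $\QQ$. Every member of the class arises in this way, and an inclusion of index $\delta$ gives an isogeny of degree $\delta$. The Galois action is $L$-linear, so rationality is preserved by finite intersections and by multiplication with fractional ideals.

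\begin{proof}[Proof of Proposition~\ref{prop:class}]
1. We first fix the real part. Call a rational lattice $\Lambda$ \emph{normalized} if $\Lambda^+=\Lambda_0^+$. The spaces $\QQ\Lambda_0^\pm$ have dimension $g$ over $\QQ$, hence dimension one over $L$. So every rational lattice equals $\mathfrak a\Lambda$ for a fractional ideal $\mathfrak a$ and a normalized $\Lambda$. The isomorphism class of $A_{\mathfrak a\Lambda}$ depends only on $\Lambda$ and on the class of $\mathfrak a$ in $\Pic(\OL)$. For $s=|\Pic(\OL)|$, Steinitz's theorem gives a matrix in $\GL_s(L)$ carrying $\OL^{\oplus s}$ onto $\mathfrak a^{\oplus s}$. It induces an isomorphism $A_\Lambda^s\cong A_{\mathfrak a\Lambda}^s$, and thus $h_F(A_{\mathfrak a\Lambda})=h_F(A_\Lambda)$. It remains to show that normalized lattices satisfy $h_F(A_\Lambda)\leq 3b$ and that there are at most $b^{17g}$ of them.

2. Next we bound the height. If $\Lambda$ is normalized, then so is $\Lambda_1=\Lambda\cap\Lambda_0$. Let $H$ be the largest of $H(A_0)$, $H(A_{\Lambda_1})$ and $H(A_\Lambda)$. By Corollary~\ref{cor:degree}, both $[\Lambda_0:\Lambda_1]$ and $[\Lambda:\Lambda_1]$ are at most $(1024\,gH)^{2g}$. Using \eqref{eq:isogheight} twice, and then $\log x\leq x-1$ for $x=H/(4g)$, we find
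$$H\leq b+2g+2g\log(1024\,gH)\leq b+4g\log(64g)+\tfrac12H.$$
Therefore $H\leq 2b+8g\log(64g)\leq 3b$, which proves the height bound. As $3072\,g\leq b$, both indices are at most $b^{4g}$.

3. Finally we count. Write $\Lambda_1^-=\mathfrak b\Lambda_0^-=\mathfrak c\Lambda^-$. By step 2 the integral ideals $\mathfrak b$ and $\mathfrak c$ have norm at most $b^{4g}$. The number of nonzero ideals of norm at most $x$ does not exceed $\zeta_L(2)x^2\leq 2^gx^2$. This leaves at most $4^gb^{16g}$ possibilities for $\Lambda^-$, and hence for $\Gamma=\Lambda^+\oplus\Lambda^-$. By \eqref{eq:glue} the $\OL$-module $\Lambda/\Gamma$ embeds into $\frac12\Lambda^+/\Lambda^+\cong\OL/2\OL$, so it is cyclic. It is therefore generated by one of the $4^g$ elements of $\frac12\Gamma/\Gamma$. Altogether there are at most $16^gb^{16g}\leq b^{17g}$ normalized lattices.
\end{proof}

\section{Modular abelian varieties}\label{sec:modular}

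The goal of this section is to exhibit a member of small height in each $\OL$-isogeny class. We refer to \cite{DI95} for the standard theory of modular curves and newforms.

Let $X=X_0(N)$ have genus $D$ and Jacobian $J$. The genus formula gives
\begin{equation}\label{eq:genus}
D\leq\tfrac1{12}[\mathrm{SL}_2(\ZZ):\Gamma_0(N)]\leq N^2/12.
\end{equation}
We identify a cusp form $\eta=\sum a_n(\eta)q^n$ of weight two for $\Gamma_0(N)$ with the differential $\eta\,dq/q$ on $X$, and we put $\|\eta\|^2=\frac i2\int_{X(\CC)}\eta\wedge\bar\eta$. The Hecke operators $T_n$, $n\geq1$, act on $J$ so as to induce the usual action on cusp forms. In particular $a_1(T_n\eta)=a_n(\eta)$.

An \emph{$\OL$-newform} of level $N$ is a series $f=\sum a_nq^n\in\OL[[q]]$ such that each $f^\sigma=\sum\sigma(a_n)q^n$ is a normalized newform of weight two for $\Gamma_0(N)$. For such an $f$ we define
$$A_f=(\OL\otimes_\ZZ J)\Big/\sum_{n\geq1}(1\otimes T_n-a_n\otimes1)(\OL\otimes_\ZZ J).$$
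This is an abelian variety over $\QQ$ with an action of $\OL$. The $\sigma$-component of its complex cotangent space consists of the cusp forms $\eta$ with $T_n\eta=\sigma(a_n)\eta$ for all $n$, so it equals $\CC f^\sigma$. Thus $A_f$ has dimension $g$ and is an $\OL$-variety.

\begin{proposition}\label{prop:modular}
\begin{itemize}
\item[(i)] Every $\OL$-variety with good reduction over $U$ is $\OL$-isogenous to $A_f$ for some $\OL$-newform $f$ of level at most $c_U$.
\item[(ii)] If $f$ is an $\OL$-newform of level $N$, then $h_F(A_f)\leq gN^2\log N$.
\end{itemize}
\end{proposition}

\subsection{Modularity and the level}

We need two published results on an abelian variety $B$ over $\QQ$ of dimension $d$.

\paragraph{Modularity.} If $\End^0(B)$ is a totally real field of degree $d$, then $B$ is isogenous to Shimura's quotient of $J_0(N)$ attached to a newform $F$ of weight two for some $\Gamma_0(N)$. This was deduced from Serre's conjecture in \cite[\S4.7, Thm 5]{Ser87}, see also \cite[Thm 4.4]{Rib92}, and the conjecture is a theorem of Khare--Wintenberger~\cite{KW09}. By Carayol~\cite{Car86} the conductor of $B$ is $N^d$.

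\paragraph{Conductors.} For a prime $p$, let $t=\lfloor 2d/(p-1)\rfloor$ have base $p$ expansion $\sum t_ip^i$. By Brumer--Kramer~\cite[Thm 6.2]{BK94}, the exponent of $p$ in the conductor of $B$ is at most
\begin{equation}\label{eq:bk}
2d+pt+(p-1)\sum i\,t_ip^i.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:modular} (i)]
Let $A$ be the given $\OL$-variety. We begin with an argument of Ribet~\cite[Thm 2.1]{Rib92}. Let $B$ be a simple isogeny factor of $A$, of dimension $d$ and multiplicity $e$. The division algebra $K=\End^0(B)$ acts on $\Lie(B)$, so $[K:\QQ]\leq d$. The nonzero $L$-vector space $\Hom^0(B,A)$ has dimension $e[K:\QQ]\leq ed\leq g$ over $\QQ$. Hence it is a line over $L$, and $[K:\QQ]=d$. The action of $K$ on this line defines an embedding $j:K\to L$ with $\psi\kappa=j(\kappa)\psi$ for all $\psi\in\Hom^0(B,A)$ and $\kappa\in K$. So $K$ is a totally real field.

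By modularity we may take $B$ to be the quotient of $J=J_0(N)$ attached to a newform $F$ of level $N$. Let $a_n\in\OL$ be the image under $j$ of the endomorphism of $B$ induced by $T_n$. Then $f=\sum a_nq^n$ is an $\OL$-newform, because each $f^\sigma$ is a Galois conjugate of $F$. Composing $J\to B$ with a nonzero morphism $B\to A$ gives a nonzero $\theta:J\to A$ with $\theta T_n=a_n\theta$. The $\OL$-linear extension of $\theta$ to $\OL\otimes J$ factors through an $\OL$-isogeny $A_f\to A$.

It remains to bound $N$. As $B$ has good reduction over $U$, each prime $p\mid N$ divides $N_U$. Let $v$ be its exponent in $N$, so that $dv$ is bounded by \eqref{eq:bk}. If $p>2d+1$, then $t=0$ and $v\leq2$. There are at most $2g$ other primes. For these we use $\sum i\,t_ip^i\leq t\log_pt$ and $t\leq 2d/(p-1)$ to obtain
$$p^{v-2}\leq\bigl(p^{p/(p-1)}\,t\bigr)^2\leq\bigl(p^{1/(p-1)}\cdot\tfrac p{p-1}\cdot2d\bigr)^2\leq(8g)^2.$$
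Multiplying over all $p$ gives $N\leq(8g)^{4g}N_U^2=c_U$.
\end{proof}

\subsection{The height of $A_f$}

Fix an $\OL$-newform $f$ of level $N$; then $D\geq1$ and $N\geq11$. Let $e_\sigma$ be the orthogonal projection of the space of cusp forms onto $\CC f^\sigma$. The next lemma bounds its denominator as a combination of Hecke operators.

\begin{lemma}\label{lem:hecke}
There are positive integers $m,n_1,\dotsc,n_D$ with $\log m\leq\frac12N^2\log N$, and elements $z_1,\dotsc,z_D\in\OL$, such that $me_\sigma=\sum_i\sigma(z_i)T_{n_i}$ for every $\sigma$.
\end{lemma}
\begin{proof}
The cusp forms have a basis $\mathcal B$ consisting of the series $F(q^l)$, where $F$ is a normalized newform of some level $M$ and $lM\mid N$. The group $\Aut(\CC)$ permutes $\mathcal B$. For $\eta\in\mathcal B$ the coefficient $a_n(\eta)$ is a real algebraic integer, and the Weil bound gives $|a_n(\eta)|\leq 2n$. The span of $\mathcal B\setminus\{f^\sigma\}$ is orthogonal to $f^\sigma$ and stable under all $T_n$, so $e_\sigma$ commutes with all $T_n$.

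A nonzero holomorphic differential on $X$ has $2D-2$ zeros. We can therefore choose $n_1,\dotsc,n_D<2D$ such that $\Delta=\det\bigl(a_{n_i}(\eta)\bigr)_{i,\,\eta\in\mathcal B}$ is nonzero. Then $m=\Delta^2$ is a positive algebraic integer fixed by $\Aut(\CC)$, so it lies in $\ZZ$. Hadamard's inequality and \eqref{eq:genus} give $m\leq(16D^3)^D\leq N^{N^2/2}$.

For each $\sigma$, consider the linear system
$$\sum_i z_{i,\sigma}\,a_{n_i}(\eta)=\begin{cases}m&\textnormal{if }\eta=f^\sigma,\\0&\textnormal{if }\eta\in\mathcal B\setminus\{f^\sigma\}.\end{cases}$$
By Cramer's rule it has a unique solution, which consists of algebraic integers. Uniqueness gives $\tau(z_{i,\sigma})=z_{i,\tau\sigma}$ for all $\tau\in\Aut(\CC)$. Hence $z_{i,\sigma}=\sigma(z_i)$ with $z_i\in\OL$ independent of $\sigma$. The system says that the operator $u=me_\sigma-\sum\sigma(z_i)T_{n_i}$ satisfies $a_1(u\eta)=0$ for every cusp form $\eta$. Then $a_n(u\eta)=a_1(uT_n\eta)=0$ for all $n$, and so $u=0$.
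\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modular} (ii)]
1. We describe the two lattices in \eqref{eq:volume}. The forms $f^\sigma$ identify $\Lie(A_f)\otimes\CC$ with $\CC^g=\OL\otimes\CC$ as an $\OL$-module. Since $\OL\otimes J\to A_f$ has connected kernel, the period lattice $\Lambda$ of $A_f$ is generated over $\OL$ by the vectors
$$\lambda_\gamma=\Bigl(\int_\gamma f^\sigma\Bigr)_\sigma,\qquad\gamma\in H_1(X(\CC),\ZZ).$$
The curve $X$ has a model over $\ZZ$ which is smooth along the cusp $\infty$, with formal parameter $q$ there; see for example the proof of \cite[Prop 2]{Edi91}. The morphism $X\to A_f$ given by $x\mapsto1\otimes(x-\infty)$ extends to a morphism from the smooth locus of this model to the N\'eron model of $A_f$. Its differential at $\infty$ sends $\partial/\partial q$ to $(a_1(f^\sigma))_\sigma=1$. So the $\OL$-module $\mathfrak g$ contains $\OL$, and $\covol(\mathfrak g\oplus i\mathfrak g)\leq\covol(\OL\oplus i\OL)$.

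2. Define an $\OL$-bilinear form $E:\Lambda\times\Lambda\to\RR^g=\OL\otimes\RR$ by
$$E(x,y)_\sigma=\im(\bar x_\sigma y_\sigma)/\|f^\sigma\|^2.$$
We claim that $mE$ takes values in $\OL$, for $m$ as in Lemma~\ref{lem:hecke}. By Riemann's bilinear relations, the intersection pairing on $H_1(X(\CC),\RR)$ is
$$\langle\gamma,\gamma'\rangle=\sum_\eta\im\Bigl(\overline{\textstyle\int_\gamma\eta}\cdot{\textstyle\int_{\gamma'}\eta}\Bigr),$$
where $\eta$ runs over any orthonormal basis of the cusp forms. Take a basis containing $f^\sigma/\|f^\sigma\|$, and replace $\gamma$ by the real cycle $\sum\sigma(z_i)T_{n_i}\gamma$. By Lemma~\ref{lem:hecke} the integral of $\eta$ over this cycle is $m\int_\gamma e_\sigma\eta$, so only one term of the sum survives. As this holds for each $\sigma$, all integral cycles $\gamma,\gamma'$ satisfy
$$mE(\lambda_\gamma,\lambda_{\gamma'})=\sum_iz_i\langle T_{n_i}\gamma,\gamma'\rangle\in\OL.$$
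This proves the claim.

3. Write $\Lambda=\OL x\oplus\mathfrak ay$ with $x,y\in\QQ\Lambda$ and $\mathfrak a$ a fractional ideal. By step 2, $mE(x,y)\mathfrak a$ is a nonzero ideal of $\OL$, so its norm is at least one. Therefore
$$\frac{\covol(\Lambda)}{\covol(\OL\oplus i\OL)}=\mathrm N\mathfrak a\prod_\sigma|\im(\bar x_\sigma y_\sigma)|\geq m^{-g}\prod_\sigma\|f^\sigma\|^2.$$
The disc $|q|<e^{-2\pi}$ embeds into $X(\CC)$, and on it $f^\sigma=(1+\sigma(a_2)q+\dotsb)\,dq$. Integrating over this disc gives $\|f^\sigma\|^2\geq\pi e^{-4\pi}\geq e^{-12}$. Now \eqref{eq:volume} and step 1 yield
$$h_F(A_f)\leq\tfrac g2(\log m+12)\leq g\bigl(\tfrac14N^2\log N+6\bigr)\leq gN^2\log N.\qedhere$$
\end{proof}

\section{Proof of main results}\label{sec:proofs}

We first combine Propositions~\ref{prop:class} and~\ref{prop:modular}. Then we restore the polarizations and the level structures, by short forms of the arguments in \cite[\S8 and \S9]{vKK19}.

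\begin{proof}[Proof of Theorem B]
Write $c=c_U$. An $\OL$-newform $f$ is determined by $f^\sigma$ for one fixed $\sigma$, so by \eqref{eq:genus} there are at most $c^3$ of level at most $c$. For each of them Proposition~\ref{prop:modular}~(ii) gives $h_F(A_f)\leq gc^2\log c\leq c^3$, because $g$ and $\log c$ are both at most $\sqrt c$. By Proposition~\ref{prop:modular}~(i), every $\OL$-variety with good reduction over $U$ is $\OL$-isogenous to one of these $A_f$. Proposition~\ref{prop:class} with $b=c^3$ bounds its height by $3c^3$, and it bounds the total number of isomorphism classes by $c^3\,|\Pic(\OL)|\,c^{51g}\leq|\Pic(\OL)|\,c^{54g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y\in\mathcal M(Y_T)$ represent $\mathcal P$. Since $Y$ is separated, restriction embeds $Y(S)$ into $Y(U)=Y_T(U)$. For $P\in Y_T(U)$, the generic fiber of the abelian scheme underlying $P^*y$ is an $\OL$-variety with good reduction over $U$. Thus (i) follows from Theorem~B. We prove (ii) in two steps.

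1. We count the objects $(A,\iota,\varphi)$ of $\mathcal M(U)$. By the N\'eron property, passing to the generic fiber is fully faithful on abelian schemes over $U$. So Theorem~B allows at most $|\Pic(\OL)|\,c_U^{54g}$ isomorphism classes of pairs $(A,\iota)$. Two $I$-polarizations $\varphi,\varphi'$ of the same pair induce two isomorphisms $I\otimes_\OL A\to A^\vee$. By \eqref{eq:end}, applied to $I\otimes_\OL A$, it follows that $\varphi'=u\varphi$ with $u\in\OL^\times$. If $u=w^2$ with $w\in\OL^\times$, then $\varphi'(\lambda)=\iota(w)^\vee\varphi(\lambda)\iota(w)$ for all $\lambda\in I$, and the two triples are isomorphic. Dirichlet's unit theorem gives $|\OL^\times/\OL^{\times2}|=2^g\leq c_U^g$. Hence $\mathcal M(U)$ has at most $|\Pic(\OL)|\,c_U^{55g}$ isomorphism classes.

2. Fix $x\in\mathcal M(U)$. An element of $\mathcal P(x)=\Hom_{\mathcal M}(x,y)$ is a point $P\in Y_T(U)$ together with an isomorphism $x\cong P^*y$. So at most $|\mathcal P(x)|\leq|\mathcal P|_U$ points $P$ satisfy $P^*y\cong x$, and step 1 gives the bound for $|Y(S)|$. Finally, the point $P$ and the isomorphism are both determined by their pullbacks to $\spec(\CC)$, since $Y$ is separated and a morphism of abelian schemes over $U$ is determined by its complex fiber. Thus $\mathcal P(x)$ injects into $\mathcal P(x_\CC)$, which shows that $|\mathcal P|_U\leq|\mathcal P|_\CC$.
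\end{proof}

{\small
\begin{thebibliography}{vKK23}

\bibitem[Alp21]{Alp21}
L.~Alp\"oge, \emph{Un peu d'effectivit\'e pour les vari\'et\'es modulaires de Hilbert--Blumenthal}, arXiv:2111.12466 (2021).

\bibitem[Aut13]{Aut13}
P.~Autissier, \emph{Un lemme matriciel effectif}, Math. Z. \textbf{273} (2013), 355--361; arXiv:1104.5644.

\bibitem[BK94]{BK94}
A.~Brumer and K.~Kramer, \emph{The conductor of an abelian variety}, Compositio Math. \textbf{92} (1994), 227--248.

\bibitem[Car86]{Car86}
H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem[CC85]{CC85}
D.~V. Chudnovsky and G.~V. Chudnovsky, \emph{Pad\'e approximations and Diophantine geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{82} (1985), 2212--2216.

\bibitem[DI95]{DI95}
F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc., vol.~17, Amer. Math. Soc., 1995, pp.~39--133.

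\bibitem[Edi91]{Edi91}
B.~Edixhoven, \emph{On the Manin constants of modular elliptic curves}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math., vol.~89, Birkh\"auser, 1991, pp.~25--39.

\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fre89]{Fre89}
G.~Frey, \emph{Links between solutions of $A-B=C$ and elliptic curves}, Number theory (Ulm, 1987), Lecture Notes in Math., vol.~1380, Springer, 1989, pp.~31--62.

\bibitem[GR14]{GR14}
\'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403; arXiv:1105.1230.

\bibitem[Jav14]{Jav14}
A.~Javanpeykar, \emph{Polynomial bounds for Arakelov invariants of Belyi curves}, Algebra Number Theory \textbf{8} (2014), 89--140.

\bibitem[vK14]{vK14}
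R.~von K\"anel, \emph{Integral points on moduli schemes of elliptic curves}, Trans. London Math. Soc. \textbf{1} (2014), 85--115.

\bibitem[vK21]{vK21}
R.~von K\"anel, \emph{The effective Shafarevich conjecture for abelian varieties of $\GL_2$-type}, Forum Math. Sigma \textbf{9} (2021), e39; see also arXiv:1310.7263.

\bibitem[vKK19]{vKK19}
R.~von K\"anel and A.~Kret, \emph{Integral points on Hilbert moduli schemes}, arXiv:1904.03503 (2019).

\bibitem[vKK23]{vKK23}
R.~von K\"anel and A.~Kret, \emph{Integral points on coarse Hilbert moduli schemes}, arXiv:2307.06944 (2023).

\bibitem[KW09]{KW09}
C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. \textbf{178} (2009), 485--586.

\bibitem[MP13]{MP13}
M.~R. Murty and H.~Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory \textbf{133} (2013), 3739--3754.

\bibitem[MW93]{MW93}
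D.~W. Masser and G.~W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. (2) \textbf{137} (1993), 459--472.

\bibitem[Ray85]{Ray85}
M.~Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985), 199--234.

\bibitem[Rib92]{Rib92}
K.~A. Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, Algebra and topology 1992 (Taej\u on), Korea Adv. Inst. Sci. Tech., 1992, pp.~53--79.

\bibitem[Ser87]{Ser87}
J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\bar\QQ/\QQ)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Ull00]{Ull00}
E.~Ullmo, \emph{Hauteur de Faltings de quotients de $J_0(N)$, discriminants d'alg\`ebres de Hecke et congruences entre formes modulaires}, Amer. J. Math. \textbf{122} (2000), 83--115.

\bibitem[Zag85]{Zag85}
D.~Zagier, \emph{Modular parametrizations of elliptic curves}, Canad. Math. Bull. \textbf{28} (1985), 372--384.

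\bibitem[Zar85]{Zar85}
Y.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}
}

\end{document}
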